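\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wM}{\widetilde{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
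\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Stable fixed points in Higgs bundle moduli spaces]
{Stable fixed points of finite order automorphisms of Higgs bundle moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM(G)$ be the moduli space of $G$-Higgs bundles over a compact Riemann surface $X$ of genus $g\geq2$, where $G$ is a connected complex semisimple Lie group with centre $Z$. Garc\'ia-Prada and Ramanan showed that the fixed locus of a finite order element of $H^1(X,Z)\rtimes\Out(G)\times\C^*$ contains a union of subvarieties indexed by automorphisms of $G$, and that this union contains every stable and simple fixed point. We make both inclusions sharp. For $g\geq3$ we determine exactly which of these subvarieties contain stable and simple points, and exactly when their union is the whole fixed locus. The first criterion fails in genus two. For simple $G$ and every $g\geq2$ we list the automorphisms that have no stable and simple fixed point. We work out the results for cyclic Higgs bundles, including the exceptions in genus two, and for triality.
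\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$, and let $G$ be a connected complex semisimple Lie group with Lie algebra $\lieg$ and centre $Z$. We write $\cM(G)$ for the moduli space of polystable $G$-Higgs bundles over $X$, and $\cM(G)_{ss}$ for the open set of stable and simple ones. An element $(\alpha,a,\zeta)$ of order $n$ in $H^1(X,Z)\rtimes\Out(G)\times\C^*$ defines the automorphism
$$
\iota=\iota(a,\alpha,\zeta):(E,\varphi)\longmapsto(a(E)\otimes\alpha,\zeta a(\varphi)).
$$
To each lift $\theta\in\Aut(G)$ of $a$ of finite order, Garc\'ia-Prada and Ramanan attach a subvariety $\wM_\alpha(G_\theta,\zeta)$ of $\cM(G)$. Its points reduce to the group $G_\theta$ of elements fixed by $\theta$ modulo $Z$, and their Higgs fields lie in an eigenspace $\lieg_1$ of $\theta$. Their main result \cite[Theorem 6.10]{GR} is
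\begin{equation}\label{GR}
\cM(G)_{ss}^\iota\ \subset\bigcup_{[\theta],\ \theta^n=1}\wM_\alpha(G_\theta,\zeta)\ \subset\ \cM(G)^\iota,
\end{equation}
where $[\theta]$ denotes the class of $\theta$ under conjugation by $\Int(G)$.

Barajas, Basu and Garc\'ia-Prada \cite{BBG} extended (\ref{GR}) to finite groups of automorphisms and showed that the terms are disjoint on $\cM(G)_{ss}$; see also \cite{BG,B}. These statements do not say which terms are needed for the left inclusion, whether its left side is empty, or when the right inclusion is an equality (compare \cite[Remarks 6.5, 6.12 and 6.14]{GR}). For vector bundles much is known about the existence of stable fixed points \cite{NR,H,BGG,BGGH}. In this paper we answer the three questions for general $G$.

The simplest case is $(E,\varphi)\mapsto(E,\zeta\varphi)$, whose fixed points are the cyclic Higgs bundles \cite{S3,C}. Let $G$ be simple and simply connected, of rank $l$. The classes in (\ref{GR}) are given by Kac coordinates $(s_0,\dots,s_l)$, and their number grows like $n^l$. We show that, for $g\geq3$, a class contributes stable and simple points if and only if all the $s_i$ are $0$ or $1$, except possibly at one node whose mark is $1$. When $n$ exceeds the Coxeter number, exactly $2^l$ classes contribute. In genus two a few of these drop out, for groups of type $A$, $B$, $C$ and $G_2$. For $g\geq3$ the right inclusion in (\ref{GR}) is an equality if and only if $n$ is prime to all the coefficients of the highest root.

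In general there is an evident obstruction to simplicity. A $G_\theta$-bundle has a monodromy $w:\pi_1(X)\to\pi_0(G_\theta)$, and it reduces to the subgroup $H_w$ lying over the image of $w$. The elements of $G$ which centralize $H_w$ and $\lieg_1$ form a group $A_w$, and this group acts on the Higgs bundle by automorphisms. Our main construction produces, for $g\geq3$ and any $\theta$, $\zeta$ and $w$, a polystable Higgs bundle of this type whose automorphism group is exactly $A_w$. So the obstruction is the only one. The same construction decides when the right inclusion is an equality. Both statements are in Theorem \ref{main}.

We then determine when $\cM(G)_{ss}^\iota$ is empty, for simple $G$ and all $g\geq2$. This happens only for certain quotients of $\SL(d,\C)$ and for $\SO(2l,\C)$, under arithmetic conditions given in Theorem \ref{empty}.

The construction starts from a solution of the Hitchin equations whose connection is abelian on an \'etale cover, as in the Toda description of cyclic Higgs bundles \cite{Ba}. We deform it in directions whose weights under its automorphism group are balanced. This idea is the one used by Kim and Pansu \cite{KP} to deform representations in real groups. To find the directions we use Kac's theory of periodic gradings and an estimate of Bradlow, Garc\'ia-Prada and Gothen \cite{BGG}.

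Two things are left open. As in (\ref{GR}), the topological type of the $G$-bundle is not prescribed in Theorem \ref{main}. Also, when $g=2$ and $\zeta\neq\pm1$, we list all the contributing classes only for cyclic Higgs bundles with $G$ simply connected.

Sections \ref{lie} and \ref{higgs} contain the background on Lie groups and Higgs bundles. Section \ref{construction} gives the construction, and Section \ref{fixed} our main results, Theorems \ref{main} and \ref{empty}. Cyclic Higgs bundles are treated in Section \ref{cyclic}, and further examples in Section \ref{examples}.

\section{Finite order automorphisms of complex Lie groups}\label{lie}

In this section $\theta\in\Aut(G)$ has finite order and $a\in\Out(G)$ is its class. We write $\mu_k$ for the group of $k$-th roots of unity.

\subsection{The group $G_\theta$}\label{gtheta}

Put $c_\theta(u)=u\theta(u)^{-1}$ and $G_\theta=\{u\in G:c_\theta(u)\in Z\}$. This is the preimage of $\Ad(G)^\theta$, and $c_\theta$ induces a homomorphism $\pi_0(G_\theta)\to Z$. Let $G_0$ be the identity component of $G_\theta$. Fix a maximal torus and a Borel subgroup $T_0\subset B_0$ of $G_0$. The centralizer $T=Z_G(T_0)$ is a maximal torus of $G$, and it lies in a $\theta$-stable Borel subgroup. If $G$ is simply connected, then $G^\theta=G_0$ \cite{St}.

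Suppose that $G$ is simple, with simple roots $\beta_1,\dots,\beta_l$ and highest root $-\beta_0=\sum_{i\geq1}b_i\beta_i$. Put $b_0=1$; the $b_i$ are the {\bf marks}. The elements of the Weyl group which permute $\beta_0,\dots,\beta_l$ form a group $\Omega$. It acts simply transitively on the nodes of mark $1$.

The classes of inner automorphisms with $\theta^n=1$ correspond to the $\Omega$-orbits of {\bf Kac coordinates}. These are integers $s_i\geq0$ with $\sum b_is_i=n$, and $\theta$ acts on the root space of $\beta_i$ by $\exp(2\pi\sqrt{-1}s_i/n)$. The components of $\Ad(G)^\theta$ are represented by the stabilizer of $(s_i)$ in $\Omega$. For simply connected $G$, the map $c_\theta$ is induced by the standard isomorphism $\Omega\cong Z$. See \cite[Ch.~8]{K} and \cite{R}.

\begin{lemma}\label{abelian}
There is an abelian subgroup $F\subset G_\theta$ which normalizes $T_0$ and $B_0$ and meets every component of $G_\theta$. In particular $\pi_0(G_\theta)$ is abelian.
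\end{lemma}

\begin{proof}
We may assume that $G$ is simply connected, and then that $\theta$ permutes its $k$ simple factors cyclically. If $G'$ is one of them, $G_\theta$ is generated by $Z$ and the image of $G'_{\theta^k}$ under $u\mapsto u\theta(u)\cdots\theta^{k-1}(u)$. So we may assume that $G$ is simple.

Now $c_\theta$ embeds $G_\theta/ZG_0$ in $Z/(1-a)Z$. If the latter group is cyclic, let $F$ be generated by $Z$ and one element which normalizes $(T_0,B_0)$ and generates $G_\theta/ZG_0$.

Otherwise $\theta$ is inner, and it suffices to lift $\Omega$ to commuting elements of $N_G(T)$. Choose root vectors $e_i$ for $\beta_0,\dots,\beta_l$. By \cite{Ko}, $e=\sum e_i$ is regular semisimple, and some invariant polynomial takes the value $\prod x_i^{b_i}$ at $\sum x_ie_i$. Each $\omega\in\Omega$ has a lift sending $e_i$ to $e_{\omega(i)}$ for $i\neq0$. By invariance of the polynomial, this also holds for $i=0$. These lifts fix $e$, so they lie in the torus $Z_G(e)$.
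\end{proof}

\subsection{The diagram of a periodic grading}

Let $\zeta$ be a root of unity of order $m$. Let $\lieg_j$ be the eigenspace of $\theta$ with eigenvalue $\zeta^{-j}$. The $\lieg_j$ are $G_\theta$-stable and form a $\Z/m$-grading of the reductive Lie algebra $\lieg^{\theta^m}$.

Write $\lieg_1=V\oplus V'$, where $V$ is the sum of the irreducible $G_0$-submodules with no zero weight and $V'$ is the sum of the others. Let $e_i$, for $i\in\Pi_0$, be simple root vectors of $\lieg_0$. Let $e_i$, for $i\in\Pi_1$, be lowest weight vectors of the irreducible summands $V_i$ of $V$. For $i\in\Pi=\Pi_0\sqcup\Pi_1$, let $\beta_i$ be the weight of $e_i$.

Choose a compact conjugation $\tau$ which commutes with $\theta$ and preserves $T_0$. Put $f_i=-\tau(e_i)$, and scale $e_i$ so that $\beta_i^\vee=[e_i,f_i]$ satisfies $\beta_i(\beta_i^\vee)=2$. Kac's theory (\cite[Ch.~8]{K}, \cite[Ch.~X, \S5]{He}), applied to the derived algebra of $\lieg^{\theta^m}$, identifies $\Pi$ with a set of nodes in a union of affine Dynkin diagrams. It gives the following.

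\begin{proposition}\label{kac}
(1) The non-zero weights of $T_0$ on each $\lieg_j$ have multiplicity one.

(2) Each $\beta_i^\vee$ is a cocharacter of $T_0$, and $[e_i,f_j]=0$ for $i\neq j$. The integers $\beta_i(\beta_j^\vee)$ make $\Pi$ a Dynkin diagram whose components are of finite or affine type. Vectors belonging to different components commute.

(3) The vectors $e_i,f_i$ of a component of finite type are Chevalley generators of a simple subalgebra. The weights $\beta_i$ of all such components, taken together, are linearly independent.

(4) The weights of an affine component satisfy a linear relation with positive coefficients.
\end{proposition}

Let $S$ be the set of nodes of $\Pi_1$ lying in components of finite type. The normalizer of $(T_0,B_0)$ in $G_\theta$ permutes the lines $\C e_i$, $i\in S$.

\begin{lemma}\label{Sempty}
If $S\neq\emptyset$, there is $x\in\liet_0$, with real eigenvalues on $\lieg$, whose eigenvalues on $\lieg_1$ are non-negative and not all zero. In particular $S=\emptyset$ if $\zeta=\pm1$.
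\end{lemma}

\begin{proof}
Take $x$ in the span of the coroots of the finite type components, with $\beta_i(x)=1$ for $i\in S$ and $\beta_i(x)=0$ for all other $i\in\Pi$. It is central in $\lieg_0$, so it acts on $V_i$ by $\beta_i(x)$ and on $V'$ by $0$. If $\zeta=\pm1$, then $\lieg_1$ is self-dual and no such $x$ exists.
\end{proof}

For an open subgroup $H\subset G_\theta$ we put
$$
A(H,\zeta)=\{t\in Z_G(H):\Ad(t)v=v\ \text{for all}\ v\in\lieg_1\}.
$$
This is a subgroup of $T$ containing $Z$. It also fixes $\lieg_{-1}$, since the roots of $T$ occurring there are the negatives of those occurring in $\lieg_1$. The $G_0$-module $V'$ is generated by vectors in $\liet$. Hence an element of $Z_G(H)$ lies in $A(H,\zeta)$ as soon as it fixes $e_i$ for all $i\in\Pi_1$.

\section{$G$-Higgs bundles and automorphisms of $G$}\label{higgs}

\subsection{The moduli space}

A {\bf $G$-Higgs bundle} is a holomorphic principal $G$-bundle $E$ over $X$ together with a section $\varphi$ of $E(\lieg)\otimes K$. It is polystable if and only if some reduction $h$ to a maximal compact subgroup solves the Hitchin equation $F_h=[\varphi,\tau_h(\varphi)]$. In that case $(E(\lieg),\ad\varphi)$ is polystable of degree zero. Moreover, every automorphism of $(E,\varphi)$ is parallel for the Chern connection of $h$ and fixes $\tau_h(\varphi)$ \cite{H,S1}. Polystability can be tested on a finite \'etale cover.

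A polystable Higgs bundle is stable and simple exactly when $\Aut(E,\varphi)=Z$. We denote by $\cM_c(G)$ the component of topological type $c\in\pi_1(G)$.

Fix $p\in X$, and let $R$ be Simpson's scheme of semistable $G$-Higgs bundles with a frame at $p$ \cite[\S9]{S2}. The group $G$ acts on $R$ with good quotient $\cM(G)$. The closed orbits are the polystable ones, and the stabilizers are the automorphism groups.

\subsection{Higgs bundles defined by an automorphism}

A {\bf $(G_\theta,\zeta)$-Higgs bundle} is a $G_\theta$-bundle $E$ with a section of $E(\lieg_1)\otimes K$. Its {\bf class} is the induced homomorphism $w:\pi_1(X)\to\pi_0(G_\theta)$. When we speak of its polystability or its automorphisms, we always mean those of the associated $G$-Higgs bundle.

Let $H_w\subset G_\theta$ be the preimage of the image of $w$, and put $A_w=A(H_w,\zeta)$. Since $E$ reduces to $H_w$, we have
\begin{equation}\label{obstruction}
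A_w\subset\Aut(E,\varphi).
\end{equation}
The subvariety $\wM_\alpha(G_\theta,\zeta)$ consists of the points of $\cM(G)$ given by polystable $(G_\theta,\zeta)$-Higgs bundles with $c_\theta\circ w=\alpha$. Our signs are those suited to the convention $\theta(E)=E\times_\theta G$.

The group $H^1(X,Z)\rtimes\Aut(G)\times\C^*$ acts on $R$, and inner automorphisms act by change of frame. For $y\in R$, let $\Theta(y)$ be the set of lifts $\theta$ of $a$ such that $(\alpha,\theta,\zeta)$ fixes $y$. The following is a pointwise form of the argument in \cite[\S\S3, 6]{GR}.

\begin{proposition}\label{pointwise}
Let $y\in R$ be a framed polystable Higgs bundle $(E,\varphi)$.

(1) Its image in $\cM(G)$ is fixed by $\iota$ if and only if $\Theta(y)\neq\emptyset$. In that case $\Theta(y)$ is a coset of $\Aut(E,\varphi)/Z$, and it contains an element of finite order.

(2) A lift $\theta$ of finite order lies in $\Theta(y)$ if and only if $(E,\varphi)$ has a reduction, containing the frame, to a $(G_\theta,\zeta)$-Higgs bundle with $c_\theta\circ w=\alpha$.
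\end{proposition}

\begin{proof}
In (1) only the last claim needs an argument. Consider the stabilizer of $y$ in the preimage of the finite group generated by $(\alpha,a,\zeta)$. It is a linear algebraic group, and $\Theta(y)$ is a union of its components. Every component of such a group contains an element of finite order \cite[Lemme 5.11]{BS}.

For (2), let $u_{jk}$ and $\alpha_{jk}$ be transition functions of $E$ and $\alpha$. An isomorphism $(\theta(E)\otimes\alpha,\zeta\theta(\varphi))\to(E,\varphi)$ is given by local maps $t_j$ to $G$ with
$$
u_{jk}t_k=t_j\theta(u_{jk})\alpha_{jk},\qquad\varphi_j=\zeta\Ad(t_j)\theta(\varphi_j).
$$
A reduction as in the statement amounts to a choice of trivializations, compatible with the frame, in which these equations have a solution with $t_j\in Z$. So it gives $\theta\in\Theta(y)$.

Conversely, let $\theta\in\Theta(y)$. The maps $\Int(t_j)\theta$ define an automorphism of $E(\lieg)$ which equals $\theta$ in the frame. Some power of it commutes with $\ad\varphi$ and is the identity at $p$, so it is the identity everywhere. The $G$-conjugacy classes of automorphisms of a given finite order are open and closed among such automorphisms. Hence we can choose the trivializations so that $\Int(t_j)\theta=\theta$, that is, $t_j\in Z$.
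\end{proof}

\section{Higgs bundles with prescribed automorphism group}\label{construction}

We fix $\theta$, $\zeta$ and an open subgroup $H\subset G_\theta$. Let $N\subset H$ be a subgroup with identity component $T_0$, which meets every component of $H$ and permutes the lines $\C e_i$, $i\in S$. Put $\Gamma=N/T_0$ and
$$
A=\{t\in Z_G(N):\Ad(t)e_i=e_i\ \text{for all}\ i\in S\}\subset T.
$$

\subsection{Abelian solutions of the Hitchin equation}

An $N$-bundle $E$ is a $T_0$-bundle over the \'etale cover $X'=E/T_0$ of $X$. We assume that $X'$ is connected. Each character $\chi$ of $T_0$ gives a line bundle $E_\chi$ on $X'$. The {\bf degree} of $E$ is the cocharacter $\chi\mapsto\deg E_\chi$.

We consider Higgs fields with values in $\bigoplus_{i\in S}\C e_i$. Over $X'$ they have the form
\begin{equation}\label{field}
\varphi=\sum_{i\in S}\varphi_ie_i,\qquad\varphi_i\in H^0(X',E_{\beta_i}\otimes K_{X'}),
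\end{equation}
and we require that no $\varphi_i$ vanish identically.

\begin{lemma}\label{toda}
If $\deg E=-\sum_{i\in S}q_i\beta_i^\vee$ with all $q_i>0$, then $(E,\varphi)$ is polystable. Over $X'$ the Hitchin equation is solved by a metric on the $T_0$-bundle $E$.
\end{lemma}

\begin{proof}
Let $x\in\liet_0$ be real, with $\beta_i(x)\leq0$ for all $i\in S$. Then the Killing pairing $\langle\deg E,x\rangle$ is non-negative, and it vanishes only if $x$ annihilates $\varphi$. This is polystability of the pair for the group $T_0$. The Hitchin--Kobayashi correspondence for pairs \cite{M,GGM} gives a metric $h$ such that $F_h$ is the $\liet_0$-component of $[\varphi,\tau_h(\varphi)]$. Since $[e_i,f_j]=0$ for $i\neq j$, this bracket already takes values in $\liet_0$.
\end{proof}

\begin{proposition}\label{start}
Let $E^0$ be an $N$-bundle whose degree is as in Lemma \ref{toda}. Assume that $\deg(E^0_{\beta_i}\otimes K_{X'})>0$ for all $i\in S$. Then there are an $N$-bundle $E$ of the same topological type and a Higgs field (\ref{field}) such that $(E,\varphi)$ is polystable and $\Aut(E,\varphi)=A$.
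\end{proposition}

\begin{proof}
Put $P=\Hom_\Gamma(\liet_0^*,H^1(X',\cO))$. Twisting $E^0$ by the exponential of $\nu\in P$ gives an $N$-bundle $E^\nu$ with $E^\nu_\chi=E^0_\chi\otimes\exp\nu(\chi)$. Every irreducible representation of $\Gamma$ occurs in $H^1(X',\cO)$, by Riemann--Roch on $X$. So for $\chi\neq0$ the linear map $\nu\mapsto\nu(\chi)$ is non-zero.

Let $i$ run over representatives of $S/\Gamma$, with stabilizers $\Gamma_i$. The line bundle $E^\nu_{\beta_i}\otimes K_{X'}$ descends to a line bundle $L_i^\nu$ of positive degree on $X_i=X'/\Gamma_i$. A Higgs field (\ref{field}) is the same as a non-zero section of each $L_i^\nu$. The weights indexed by $S$ are linearly independent, so they span a permutation module for $\Gamma$. Hence the map $P\to\bigoplus_iH^1(X_i,\cO)$, $\nu\mapsto(\nu(\beta_i))$, is onto.

Let $Y$ be the set of $(\nu,(D_i))$ with $D_i$ effective and $L_i^\nu\cong\cO(D_i)$. By the above, $Y$ is a non-empty complex manifold, namely the fibre product of $P$ and the symmetric powers of the $X_i$ over their Picard varieties. The tangent directions to any arc of $X_i$ in its Jacobian span $H^1(X_i,\cO)$. So the tangent spaces to any open subset of $Y$, projected to $P$, together span $P$. Thus for $\chi\neq0$ the function $\nu(\chi)$ is nowhere locally constant on $Y$. By Baire's theorem there is a point of $Y$ at which $E^\nu_\chi$ is non-trivial for all $\chi\neq0$. Let $(E,\varphi)$ be a corresponding pair. It is polystable by Lemma \ref{toda}.

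No non-trivial character of $T_0$ is trivial on the holonomy of the Chern connection over $X'$. So this holonomy is Zariski dense in $T_0$. Automorphisms are parallel, so over $X'$ they are constant elements of $Z_G(T_0)=T$. Such an element descends to $X$ exactly when it commutes with $N$. It fixes $\varphi$ exactly when it fixes $e_i$ for all $i\in S$.
\end{proof}

\subsection{Deformations}

In this subsection $(E,\varphi)$ is a polystable pair of the form (\ref{field}) with $\Aut(E,\varphi)=A$. Consider the complexes
$$
C:\ E(\lieg)\xrightarrow{\ad\varphi}E(\lieg)\otimes K,\qquad
C':\ E(\lieg_0)\xrightarrow{\ad\varphi}E(V)\otimes K.
$$
The second is a direct summand of the first, and $A$ acts on $C$. Let $\Lambda$ be the set of characters $\lambda$ of $A$ such that $\HH^1(C')$ has non-zero projection to the $\lambda$-weight space of $\HH^1(C)$. The automorphism $(\theta,\zeta\theta)$ of $C$ normalizes $A$ and is the identity on $C'$. So $\Lambda$ is $\theta$-stable.

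For a $\theta$-orbit $o$ of characters of $A$, let $\lieg^o\subset\lieg$ be the sum of the corresponding weight spaces. Let $v$ be a vector of non-zero $T_0$-weight in $\lieg_0$ or $V$. By Proposition \ref{kac}(1), it is a sum of root vectors for a single $\theta$-orbit of roots of $T$. So it lies in $\lieg^{o(v)}$ for a single orbit $o(v)$. It follows that $C'=\bigoplus_oC'_o$, where $C'_o$ is formed from $\lieg_0\cap\lieg^o$ and $V\cap\lieg^o$. We call $v$ {\bf active} if $o(v)\subset\Lambda$.

\begin{lemma}\label{active}
If the differential of $C'_{o(v)}$ is not an isomorphism, then $v$ is active. This holds in particular if, in some frame of $E$, either $v\in\lieg_0$ commutes with $\varphi$, or $v\in V$ does not lie in $[\varphi,\lieg_0]$.
\end{lemma}

\begin{proof}
We argue as in \cite{BGG}. If $\mathcal K$ and $\mathcal Q$ are the kernel and cokernel sheaves of the differential, there is an exact sequence
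$$
0\to H^1(\mathcal K)\to\HH^1(C'_{o(v)})\to H^0(\mathcal Q)\to0.
$$
Now $\mathcal K$ is a Higgs subbundle of $(E(\lieg),\ad\varphi)$, so $\deg\mathcal K\leq0$. Modulo torsion, $\mathcal Q\otimes K^{-1}$ is a Higgs quotient, so its degree is non-negative. As $g\geq2$, Riemann--Roch shows that $H^1(\mathcal K)\neq0$ if $\mathcal K\neq0$, and $H^0(\mathcal Q)\neq0$ if $\mathcal Q\neq0$. Hence $o(v)$ meets $\Lambda$, and is therefore contained in it.
\end{proof}

By Proposition \ref{kac}(2), $f_j$ commutes with $\varphi$ for every $j\in\Pi_0$, so $f_j$ is active. Likewise $e_j$ is active for every node $j$ of an affine component. We also need the following condition.

\smallskip
\noindent$(*)$ \emph{Every node $j\in\Pi_0$ of a component of finite type occurs in a positive root of that component whose root vector is active.}

\begin{lemma}\label{zeros}
Condition $(*)$ holds at $j$ if $j$ has no neighbour in $S$, or if it has a neighbour $i\in S$ such that $\varphi_i$ has a zero.
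\end{lemma}

\begin{proof}
In the first case $e_j$ commutes with $\varphi$. In the second, $[\varphi,\lieg_0]$ has no component in $V_i$ at a zero of $\varphi_i$. So $[e_i,e_j]\in V_i$ is active.
\end{proof}

\begin{proposition}\label{deform}
If $(*)$ holds, then $(E,\varphi)$ deforms to an $H$-bundle with a Higgs field taking values in $V$, which is polystable and has automorphism group $A(H,\zeta)$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{kernel}
\bigcap_{\lambda\in\Lambda}\ker\lambda=A(H,\zeta).
\end{equation}
The right side acts trivially on $C'$, so it lies in the left side. An element $t$ of the left side fixes all active vectors. For $j\in\Pi_0$ it fixes $f_j$, and hence also $e_j$, because $t\in T$. Thus it centralizes $G_0N=H$. It fixes $e_i$ for $i\in S$ since $t\in A$, and for $i\in\Pi_1\setminus S$ since these vectors are active. This proves (\ref{kernel}).

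Next we show that the convex cone spanned by $\Lambda$ is a linear subspace. Let $x$ be a real element of the Lie algebra of $A$ with $\lambda(x)\geq0$ for all $\lambda\in\Lambda$. We must show that all the $\lambda(x)$ vanish. Since $\Lambda$ is $\theta$-stable, we may average $x$ under $\theta$ and assume that $x\in\liet_0$. The weight of every active vector is then non-negative on $x$.

On an affine component we get $\beta_j(x)\geq0$ for all $j$, so these numbers vanish by Proposition \ref{kac}(4). On a component of finite type we have $\beta_i(x)=0$ for $i\in S$. For $j\in\Pi_0$ we have $\beta_j(x)\leq0$, since $f_j$ is active, and then $(*)$ forces $\beta_j(x)=0$. Hence $x$ annihilates $\lieg_0$ and $V$, and therefore $\HH^1(C')$. This proves the claim.

By Serre duality, $\HH^2(C')^*$ consists of the sections of $E(V^*)$ which commute with $\varphi$, where $V^*\subset\lieg_{-1}$. Such a section lies in the Lie algebra of $A$, hence in $\liet$. Since $V^*$ has no zero weight, $\HH^2(C')=0$. So the deformations of $(E,\varphi)$ as an $H$-bundle with a $V$-valued Higgs field are unobstructed \cite{BR,GGM}. They form a family over a smooth germ $B$ with tangent space $\HH^1(C')$. Choosing frames in the $H$-bundles, we get a map $B\to R$ whose image is fixed pointwise by $A(H,\zeta)$. Let $y$ be the image of the base point.

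The orbit of $y$ is closed, with stabilizer $A$. Luna's theorem \cite{L} gives an $A$-stable affine slice $\Sigma\ni y$ such that $G\times^A\Sigma\to R$ is strongly \'etale. In particular, a point of $\Sigma$ with closed $A$-orbit has closed $G$-orbit, and its stabilizers in $A$ and $G$ agree. Let $\mathfrak q$ be an $A$-stable complement in $\lieg$ to the Lie algebra of $A$. Then $(\xi,\sigma)\mapsto\exp(\xi)\sigma$ identifies $\mathfrak q\times\Sigma$ with $R$ near $y$, equivariantly for the maximal compact subgroup of $A$. By projection we obtain $\sigma:B\to\Sigma$. Its image is fixed by $A(H,\zeta)$, and its differential is the inclusion $\HH^1(C')\subset\HH^1(C)=T_y\Sigma$.

Embed $\Sigma$ as a closed subscheme of a representation of $A$, sending $y$ to $0$. For general $b\in B$, the vector $\sigma(b)$ has a non-zero component of weight $\lambda$ for every $\lambda\in\Lambda$. Its other weights are trivial on $A(H,\zeta)$, so by (\ref{kernel}) they lie in the group generated by $\Lambda$. Hence the convex cone spanned by the weights of $\sigma(b)$ is a linear subspace. As $A$ is diagonalizable, the orbit of $\sigma(b)$ is closed. Its stabilizer is $A(H,\zeta)$ by (\ref{kernel}).
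\end{proof}

\begin{theorem}\label{existence}
Assume that $g\geq3$, or that $g=2$ and $S=\emptyset$. For every homomorphism $w:\pi_1(X)\to\pi_0(G_\theta)$ there is a polystable $(G_\theta,\zeta)$-Higgs bundle of class $w$ whose automorphism group is $A_w$. Its Higgs field can be taken with values in $V$.
\end{theorem}

\begin{proof}
Let $H=H_w$, and let $N$ be the normalizer of $(T_0,B_0)$ in $H$, so that $\Gamma=\pi_0(H)$. Since $H_1(X,\Z)$ is free, Lemma \ref{abelian} shows that $w$ lifts to a homomorphism $\pi_1(X)\to F\cap H\subset N$. The associated flat $N$-bundle has degree zero, and its cover $X'$ is connected.

Regluing an $N$-bundle along a small circle by a cocharacter $\delta$ of $T_0$ preserves $X'$ and adds $\sum_{\gamma\in\Gamma}\gamma(\delta)$ to the degree. Take $\delta=-\sum\beta_i^\vee$, summed over representatives of $S/\Gamma$. We obtain a bundle $E^0$ of degree $-\sum_{i\in S}|\Gamma_i|\beta_i^\vee$. Since $\beta_i(\beta_j^\vee)\leq0$ for $i\neq j$,
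$$
\deg(E^0_{\beta_i}\otimes K_{X'})\geq(2g-2)|\Gamma|-2|\Gamma_i|\qquad\text{for}\ i\in S.
$$
This is positive if $g\geq3$. So Proposition \ref{start} applies. Every $\varphi_i$ has a zero, so $(*)$ holds by Lemma \ref{zeros}. Proposition \ref{deform} completes the proof.
\end{proof}

\section{Fixed points of finite order automorphisms of $\cM(G)$}\label{fixed}

\subsection{The two inclusions}

\begin{definition}
A lift $\theta$ of $a$ with $\theta^n=1$ is {\bf admissible} if there is $w:\pi_1(X)\to\pi_0(G_\theta)$ such that $c_\theta\circ w=\alpha$ and $A_w=Z$.
\end{definition}

We can now prove our first main result.

\begin{theorem}\label{main}
Let $(\alpha,a,\zeta)$ have order $n$, and let $\iota=\iota(a,\alpha,\zeta)$. Assume that $g\geq3$, or that $g=2$ and $\zeta=\pm1$.
\begin{enumerate}
\item We have
$$
\cM(G)_{ss}^\iota=\bigsqcup_{[\theta]\ \mathrm{admissible}}\cM(G)_{ss}\cap\wM_\alpha(G_\theta,\zeta),
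$$
and every term on the right is non-empty.
\item The equality
$$
\cM(G)^\iota=\bigcup_{[\theta],\ \theta^n=1}\wM_\alpha(G_\theta,\zeta)
$$
holds if and only if the following is true. For every lift $\theta$ of $a$ of any finite order, and every $w$ with $c_\theta\circ w=\alpha$, there is $t\in A_w$ such that $(\Int(t)\theta)^n=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{Sempty}, Theorem \ref{existence} applies to every $\theta$.

Let $y\in R$ lie over a stable and simple fixed point. By Proposition \ref{pointwise}, $\Theta(y)$ consists of a single element $\theta$. So the point lies in $\wM_\alpha(G_\theta,\zeta)$ for exactly one class $[\theta]$. The inner automorphism $\theta^n$ fixes $y$, so it is trivial. By (\ref{obstruction}), $\theta$ is admissible. Conversely, if $\theta$ is admissible, Theorem \ref{existence} gives a point of $\wM_\alpha(G_\theta,\zeta)$ with automorphism group $Z$. This proves (1).

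A polystable $y$ lies over the union in (2) exactly when $\Theta(y)$ contains an element whose $n$-th power is trivial. Suppose that the condition holds and that $y$ lies over a fixed point. Choose $\theta\in\Theta(y)$ of finite order, and let $w$ be the class of the resulting reduction. Then $\Int(A_w)\theta\subset\Theta(y)$ by (\ref{obstruction}), so $y$ lies over the union. Suppose instead that the condition fails for $(\theta,w)$. Theorem \ref{existence} gives $y$ with $\Theta(y)=\Int(A_w)\theta$. This is a fixed point outside the union.
\end{proof}

\begin{remark}
The theorem covers all involutions in every genus $g\geq2$. For other $\zeta$, the hypothesis $g\geq3$ in (1) cannot be removed; see Theorem \ref{cycliclist}. The decomposition in (1) and the sufficiency in (2) hold for all $g\geq2$, since their proofs do not use Theorem \ref{existence}.
\end{remark}

\subsection{Existence of stable and simple fixed points}

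Let $G$ be simple. Let $r$ be the order of $\alpha$ and $m$ that of $\zeta$. We single out two cases.
\begin{itemize}
\item[(A)] $G=\SL(d,\C)/\mu_k$, $a=1$ and $\gcd(r,k)>1$.
\item[(D)] $G=\SO(2l,\C)$ with $l\geq4$, and $\alpha\neq1$. Moreover $a=1$ if $l$ is odd, and $a\neq1$ if $l$ is even.
\end{itemize}
In case (A), let $r_0$ be $r$ times the largest divisor of $k$ whose prime factors all divide $r$. Put $n_0=\lcm(r_0,m)$.

\begin{theorem}\label{empty}
Let $G$ be simple and $g\geq2$.
\begin{enumerate}
\item Outside cases (A) and (D), every component $\cM_c(G)$ with $a(c)=c$ contains a stable and simple fixed point of $\iota$ with $\varphi=0$.
\item In case (A), $\cM(G)_{ss}^\iota\neq\emptyset$ if and only if $n_0\leq d$ and $\gcd(n_0/m,k)=1$.
\item In case (D), $\cM(G)_{ss}^\iota\neq\emptyset$ if and only if $4\mid m$ and $m\leq2l$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
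Since we look for points with $\varphi=0$, we may take $\zeta=1$. Then $V=0$. We first find $\theta$ and $w$ with $c_\theta\circ w=\alpha$ and $Z_G(H_w)=Z$. Let $\widetilde Z$ be the centre of the universal cover of $G$.

Let $a=1$. If $\alpha=1$, take $\theta=1$. Otherwise, outside (A) and (D), the image of $\alpha$ lifts isomorphically to a subgroup $\Delta\subset\widetilde Z\cong\Omega$. If $\Delta$ is cyclic, let $\theta$ have Kac coordinates $1$ on the $\Delta$-orbit of the node $0$, and $0$ elsewhere. If not, $G$ is of type $D_l$ with $l$ even, and we put $1$ at the middle node of the affine diagram and $0$ elsewhere. In both cases $\theta=\Int(s)$ has order $r$, and $\Delta$ fixes its coordinates. So the lift of $\alpha$ defines $w$.

Let $t\in\Ad(G)$ centralize the image of $H_w$. Then $\beta_i(t)=1$ when $s_i=0$, and $\beta_i(t)$ takes a single value on the other nodes. As $\prod\beta_i(t)^{b_i}=1$, it follows that $t$ is a power of $\theta$. Finally, $s^j$ centralizes $H_w$ only if $\alpha^j=1$, and then $s^j\in Z$.

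Let $a\neq1$. If $\alpha$ takes values in $(1-a)Z$, conjugating $\iota$ by an element of $H^1(X,Z)$ reduces us to $\alpha=1$. We then take $w$ trivial and $\theta$ a diagram automorphism. The group $G_0$ contains a principal three-dimensional subgroup, whose centralizer is $Z$. Otherwise $Z\neq(1-a)Z$, and there are three possibilities.

(i) $G$ is a quotient of $\SL(d,\C)$ with $d\geq3$. Take $\theta(u)={}^tu^{-1}$. Scalar multiples of orthogonal matrices show that $c_\theta$ is onto $Z$. By Schur's lemma $Z_G(G_0)=Z$.

(ii) $G$ is of type $D_l$ with $l$ odd. Let $\theta$ be induced by $s\in\OO(2l,\C)$ with eigenvalues $\pm1$, each of multiplicity $l$. An element of $\SO(2l,\C)$ interchanging the eigenspaces shows that $c_\theta$ is onto $Z$. Again $Z_G(G_0)=Z$, because $l$ is odd.

(iii) $G=\Spin(2l,\C)$ with $l$ even, and $a$ is an involution. We may assume that $a$ comes from $\OO(2l,\C)$. Let $s$ have eigenvalues $\pm1$, each of multiplicity $l-1$, and $\pm\sqrt{-1}$. Some element of $\SO(2l,\C)$ conjugates $s$ to $-s$, so $c_\theta$ is onto $Z$. For any $w$ over $\alpha$, the group $H_w$ contains a lift $u$ of such an element. The common centralizer in $\SO(2l,\C)$ of the images of $G_0$ and $u$ is $\{\pm1,\pm s^2\}$. But $z=c_\theta(u)$ satisfies $za(z)\neq1$, so $\theta^2(u)\neq u$. Hence $Z_G(H_w)=Z$.

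If $G$ is simply connected, Theorem \ref{existence} now proves (1). Otherwise $w$ has cyclic image in all the cases above. We can then choose standard generators of $\pi_1(X)$ such that $w$ is trivial on all but the first. Send the first generator to an element of the prescribed component of $H_w$ which normalizes $(T_0,B_0)$. Send one generator of the second handle to a lift of a Coxeter element of $G_0$, and send the other generators to $1$. Let $N$ be generated by these two elements and $T_0$. We obtain a flat $N$-bundle of class $w$. It is topologically trivial as a $G$-bundle, since its holonomy factors through a free group.

The $\Gamma$-invariants in $\liet_0$ centralize $H_w$, so they vanish. Hence regluing by any cocharacter $\delta$ of $T_0$ keeps the degree equal to zero. It changes the topological type to the class of $\delta$ in $\pi_1(G)$. Every $a$-invariant class arises in this way: $\theta$ permutes a basis of the coroot lattice, so this lattice has trivial $H^1$ for the group generated by $\theta$. Propositions \ref{start} and \ref{deform}, with $S=\emptyset$, finish the proof.
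\end{proof}

\begin{proof}[Proof of (2)]
Write $\theta=\Int(s)$ with $s\in\GL(d,\C)$. Let $I$ be the set of eigenvalues of $s$, and $U_\lambda$ the eigenspaces. The preimage of $H_w$ in $\SL(d,\C)$ consists of the elements which send every $U_\lambda$ to $U_{\omega\lambda}$, for some $\omega$ in a group $\mu_q$. The image of $\mu_q$ in $\mu_d/\mu_k$ has order $r$, so $r_0\mid q$.

The group $A_w/Z$ consists of the functions $t:I\to\C^*$, modulo constants, with two properties. First, $t(\zeta\lambda)=t(\lambda)$ whenever $\lambda,\zeta\lambda\in I$. Second, $t(\omega\lambda)=\kappa(\omega)t(\lambda)$ for $\omega\in\mu_q$, where $\kappa$ is a character of $\mu_q$ with $\kappa^k=1$.

Suppose that $A_w=Z$, and put $n'=\lcm(q,m)$. If $I$ contained no complete coset of $\mu_{n'}$, then $I/\mu_q$ would be a union of $\zeta$-strings which do not close up. Every $\kappa$ with $\kappa^k=1$ would then occur. This is impossible, because $\gcd(q,k)>1$. So $n'\leq d$. The function $\lambda\mapsto\lambda^m$ transforms by a character of $\mu_q$ of order $n'/m$, and its powers show that $\gcd(n'/m,k)=1$. As $n_0\mid n'$, the stated conditions are necessary.

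Conversely, assume them. Take $I=\mu_{n_0}$, with positive $\mu_{r_0}$-invariant multiplicities adding up to $d$. Define $w$ by a lift of $\alpha$ with image $\mu_{r_0}$. Up to a constant, a function $t$ as above is a character of $\mu_{n_0}/\mu_m$ with $t^k=1$. So $A_w=Z$.

The space $\lieg_1$ contains all maps $U_\lambda\to U_{\zeta^{-1}\lambda}$. If a real $x\in\liet_0$ has non-negative weights on $\lieg_1$, its eigenvalues do not decrease as we go round each $\zeta$-cycle in $I$. So all these weights vanish. By Lemma \ref{Sempty}, $S=\emptyset$, and Theorem \ref{existence} applies.
\end{proof}

\begin{proof}[Proof of (3)]
Write $\theta=\Int(s)$ with $s\in\OO(2l,\C)$ and $\det s=(-1)^{l+1}$. Let $I$ and $U_\lambda$ be as before, and put $\epsilon=\sqrt{-1}$.

Suppose that $A_w=Z$. Since $\alpha\neq1$, some $u\in\SO(2l,\C)$ sends every $U_\lambda$ to $U_{-\lambda}$. Thus $\det s=(-1)^{\dim U_1}$, and $l\equiv\dim U_1+\dim U_\epsilon$ modulo $2$. It follows that $\dim U_\epsilon$ is odd. So $u$ has determinant $-1$ on $U_\epsilon\oplus U_{-\epsilon}$. On the sum of the $U_\lambda$ with $\lambda^4\neq1$ it preserves a maximal isotropic subspace, so there it has determinant $1$. Hence $U_1\neq0$.

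Let $I'$ be the largest subset of $I$ of the form $\{\pm\zeta^j:|j|\leq q\}$. Consider the map equal to $-1$ on $\bigoplus_{\lambda\in I'}U_\lambda$ and to $1$ on the other eigenspaces. It lies in $A_w$, so $I'=I$. Therefore $\zeta^j=\pm\epsilon$ for some $|j|\leq q$. This gives $4\mid m$ and $q\geq m/4$. So $I=\mu_m$, and $m\leq2l$.

Conversely, take $I=\mu_m$, with $\dim U_{\pm1}=l+1-m/2$ and the other multiplicities equal to $1$. Then $\det s=(-1)^{l+1}$. An element $u$ as above exists, since its determinant can be adjusted by a reflection of $U_1$. So there is a $w$ over $\alpha$.

Identify $\lieg$ with $\Lambda^2\C^{2l}$. The space $\lieg_1\oplus\lieg_{-1}$ contains $U_\lambda\wedge U_{\lambda'}$ for $\lambda'=\zeta^{\pm1}/\lambda$. These two values of $\lambda'$ differ from each other and from $\lambda$, as $4\mid m$. An element $t\in A_w$ preserves every plane spanned by a vector of $U_\lambda$ and a vector of $U_{\lambda'}$. Hence it acts on $U_\lambda$ by a scalar $t_\lambda$. From $t_\lambda t_{\zeta/\lambda}=1=t_\lambda t_{1/\lambda}$ we get $t=\pm1$. Finally $S=\emptyset$, as in the proof of (2), and Theorem \ref{existence} applies.
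\end{proof}

\section{Cyclic Higgs bundles}\label{cyclic}

In this section $G$ is simple and simply connected, and $\iota(E,\varphi)=(E,\zeta\varphi)$ with $\zeta=\exp(-2\pi\sqrt{-1}/n)$, $n\geq2$. The class $w$ is then trivial, and $H_w=G_0$. We write $\wM(\theta)$ for $\wM_1(G_\theta,\zeta)$.

\begin{theorem}\label{cycliclist}
Let $\theta$ be inner with $\theta^n=1$.
\begin{enumerate}
\item If $g\geq3$, then $\wM(\theta)$ meets $\cM(G)_{ss}$ if and only if $\theta$ has Kac coordinates with $s_1,\dots,s_l\in\{0,1\}$.
\item If $g=2$, the same holds after removing the following classes. They have $l\geq2$ and $s_0\geq2$, and a single node $i\geq1$ with $s_i=1$. This node is an end node of $A_l$, or the short end node of $B_l$, $C_l$ or $G_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $A_w$ is the common kernel of the $\beta_i$ with $s_i\leq1$. It equals $Z$ exactly when these roots generate the root lattice. This means that they include all the nodes except possibly one of mark $1$, which $\Omega$ moves to the node $0$. So (1) follows from Theorem \ref{main}.

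Let $g=2$. If $s_0\leq1$, then $\Pi$ is affine and Theorem \ref{existence} applies. So assume that $s_0\geq2$. Then $\Pi$ is the Dynkin diagram of $\lieg$, and $S=\{i:s_i=1\}$.

Take $N=T$, and let $E$ have degree $-\sum_{i\in S}\beta_i^\vee$. For $i\in S$ the degree of $E_{\beta_i}\otimes K$ is non-negative, and it is zero only if $i$ has no neighbour in $S$. Choose $E$ so that these line bundles have non-zero sections $\varphi_i$. The group $A$ is the centre of the Levi subgroup $L$ with simple roots $S$. Twist $E$ by a very general flat bundle for the identity component of $A$. Then $E_\chi$ is non-trivial for every $\chi$ outside the rational span of the $\beta_i$, $i\in S$.

By Lemma \ref{toda}, $(E,\varphi)$ is polystable. The Zariski closure of the holonomy contains the identity component of $A$, so automorphisms take values in $L$. At a general point they fix $\varphi$ and $\tau_h(\varphi)$, which are regular nilpotent for $L$ and lie in opposite Borel subalgebras. So automorphisms take values in $T$, and $\Aut(E,\varphi)=A$. If $(*)$ holds, Proposition \ref{deform} gives a stable and simple point.

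Suppose that $(*)$ fails at $j$. By Lemma \ref{zeros}, $j$ has a neighbour $i\in S$ which itself has no neighbour in $S$. Two roots have the same restriction to $A$ exactly when their coefficients on $\Pi_0$ agree. Write a root of $\lieg_1$ involving $j$ as $\gamma+\beta_{i'}$, with $i'\in S$ and $\gamma$ supported on $\Pi_0$. Its vector is not active, so by Lemma \ref{active} the two terms of the corresponding complex $C'_o$ have equal rank. Thus $\gamma$ is a root, and $i'$ is the only node of $S$ for which $\gamma+\beta_{i'}$ is a root.

If $i$ had a second neighbour $j'$, then $\gamma=\beta_j+\beta_{j'}$ would contradict this. So $i$ is an end node. If $S$ had another node, take one nearest to $i$; the sum $\gamma$ of the simple roots strictly between the two would again give a contradiction. So $S=\{i\}$. Every root of $\lieg_1$ other than $\beta_i$ now involves $j$, and therefore $[\lieg_0,e_i]=\lieg_1$.

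The orbit of $\C e_i$ in $\mathbb P(\lieg_1)$ is then open and closed, so $G_0$ is transitive on $\mathbb P(\lieg_1)$. Its derived group must act on $\lieg_1$ as the full special linear or symplectic group. Inspecting the end nodes of the Dynkin diagrams gives exactly the list in (2).

Conversely, let $\theta$ be in that list, and let $j$ be the neighbour of $i$. Suppose that $(E,\varphi)\in\wM(\theta)$ is stable. Then $\varphi\neq0$, since the centre of $G_0$ is infinite. By transitivity, the line subbundle generated by $\varphi$ reduces $E$ to the stabilizer of $\C e_i$ in $G_0$. This stabilizer lies in the maximal parabolic subgroup of $G$ attached to $i$ and containing the positive roots. It also lies in the one attached to $j$ and containing the negative roots. Both Lie algebras contain $e_i$.

Let $\varpi_i$ and $\varpi_j$ be the fundamental weights. Stability gives $\deg E_{\varpi_i}\leq-1$ and $\deg E_{\varpi_j}\geq1$. Now $\beta_i=2\varpi_i-k\varpi_j$ with $k\geq1$, so $\deg E_{\beta_i}\leq-3$. Since $\varphi$ is a non-zero section of $E_{\beta_i}\otimes K$, this is impossible for $g=2$.
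\end{proof}

If $n$ exceeds the Coxeter number $\sum b_i$, then $s_0\geq2$ for all the classes in (1). They then correspond to the $2^l$ subsets of the Dynkin diagram.

\begin{theorem}\label{cyclicequality}
Let $g\geq3$. Then $\cM(G)^\iota=\bigcup_{\theta^n=1}\wM(\theta)$ if and only if $n$ is prime to all the marks $b_i$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{main}(2). Suppose that $n$ is prime to the marks, and let $\theta\in T/Z$ have finite order. Let $\Psi$ be the closed system of roots $\beta$ with $\beta(\theta)^n=1$. Their common kernel $D\subset T/Z$ lies in $A_w/Z$ and contains $\theta^n$. Every prime dividing the torsion of the root lattice modulo $\Z\Psi$ divides a mark \cite[I.4]{SS}. So the $n$-th power map of $D$ is onto, and $(t\theta)^n=1$ for some $t\in D$.

Suppose that a prime $q$ divides $n$ and some mark. Inspection of the marks shows that $b_j=q$ for some $j$. Choose $\eta$ with $\eta^q=\zeta^{-1}$; it has order $qn$. Define $\theta$ by $\beta_j(\theta)=\eta$, and $\beta_i(\theta)=1$ for the other simple roots. The coefficient of $\beta_j$ is $0$ in the roots of $\lieg_0$ and $\pm q$ in those of $\lieg_1$. So $A_w/Z$ has order $q$. For all its elements $t$ we have $(t\theta)^n=\theta^n\neq1$.
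\end{proof}

\section{Classical groups and triality}\label{examples}

\subsection{Involutions for $\SL(d,\C)$ and $\SO(2l,\C)$}

Let $G=\SL(d,\C)$ with $d\geq3$, and let $\alpha$ be a line bundle with $\alpha^d\cong\cO$. By Theorem \ref{empty}(1), the involutions $(E,\varphi)\mapsto(E^*\otimes\alpha,\pm{}^t\varphi)$ always have stable fixed points. This corrects a statement at the end of \cite[\S9]{GR}.

Let $G=\SO(2l,\C)$ with $l\geq3$ odd, and let $\alpha$ have order two. The involutions $(E,\varphi)\mapsto(E\otimes\alpha,\pm\varphi)$ have no stable and simple fixed point, by Theorem \ref{empty}. For $l=3$ we use $\SO(6,\C)=\SL(4,\C)/\mu_2$. They do have fixed points: apply Theorem \ref{existence} to the automorphism with $I=\mu_4$ from the proof of Theorem \ref{empty}(3).

\subsection{Triality}

Let $G=\Spin(8,\C)$, let $a$ have order three, and let $\alpha=1$ and $\zeta^3=1$. There are two classes of lifts of order three, with fixed groups $G_2$ and $\mathrm{PSL}(3,\C)$ \cite[\S10]{GR}.

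If $\zeta=1$, the two corresponding subvarieties make up the whole fixed locus. Indeed, for any lift $\theta$ of finite order, $G^\theta$ lies in $G^{\theta'}$ for some $\theta'$ conjugate to a vertex of the twisted alcove. The vertices have orders $3$, $6$ and $3$ \cite[Ch.~8]{K}. So $\theta'^4$ is a lift of order three which fixes $G^\theta$ pointwise. It differs from $\theta$ by an element of $\Int(A_w)$, and Theorem \ref{main}(2) applies.

If $\zeta\neq1$ and $g\geq3$, there are further fixed points. Let $\theta_0$ be the lift which fixes $G_2$, and let $\eta$ have order nine. Put
$$
s=\mathrm{diag}(\eta^2,\eta^{-1},\eta^{-1})\in\SL(3,\C)\subset G_2,\qquad\theta=\Int(s)\theta_0.
$$
Then $\lieg_{-1}\oplus\lieg_0\oplus\lieg_1=\lieg^{\theta^3}$ is a Levi subalgebra of type $A_2$. The group $A_w/Z$ is the centre of the corresponding Levi subgroup of $\Ad(G)$. This is a two-dimensional torus, and $\theta$ fixes no non-zero vector of its Lie algebra. Hence $t\theta(t)\theta^2(t)=1$ for all $t\in A_w/Z$, and $(\Int(t)\theta)^3=\theta^3\neq1$. By Theorem \ref{main}(2), the two subvarieties do not cover the fixed locus.

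\end{document}
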